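\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\mathrel{\mathop:}=}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Continuous Lagrangians all of whose minimizers are singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Lagrangians $\|p\|^2+V(t,y)$ with $V$ continuous, we show that any singular behaviour of one minimizer can be imposed on all minimizers at once. Given a function $w$, there is a $V$ for which every minimizer, on every interval and with any boundary values, differs from $w$ by a $C^1$ function in the interior, if and only if $w'$ has locally vanishing mean oscillation. The modulus of continuity of $V$ in $y$ is optimal up to a constant factor. In particular, all minimizers can be made to have upper and lower derivatives $\pm\infty$ at every point of an arbitrary null set. We also show that adding a typical continuous potential to any continuous, convex, superlinear Lagrangian makes every minimizer nowhere locally Lipschitz.
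\end{abstract}
\maketitle

\section{Introduction}

Consider the problem of minimizing
\[
\mathscr{L}(u)=\int_a^b L(t,u(t),u'(t))\,dt
\]
among absolutely continuous $u\colon[a,b]\to\R^n$ with given boundary values. By Tonelli's theorem~\cite{Tonelli}, a minimizer exists if the Lagrangian $L(t,y,p)$ is continuous, and is convex and superlinear in $p$. Tonelli also proved, for $n=1$ and smooth $L$ with $L_{pp}>0$, that minimizers are smooth off a closed null set. The exceptional set can be non-empty, as Ball and Mizel~\cite{BM} showed, and Davie~\cite{Davie} realized every closed null set in this way. Partial regularity survives under Lipschitz or H\"older conditions on $L$; see Clarke and Vinter~\cite{CV}, Sych\"ev~\cite{Sychev}, Cs\"ornyei et al.~\cite{CKOPW}, and, for obstacle problems, Mandallena~\cite{Mandallena}.

It does not survive under continuity alone. Gratwick and Preiss~\cite{GP} found a continuous Lagrangian $\phi(t,y-w(t))+p^2$ with a Lipschitz minimizer $w$ that is non-differentiable on a dense set. Gratwick~\cite[Theorem~2]{Gratwick} found one of the same form whose minimizer has upper derivative $+\infty$ and lower derivative $-\infty$ on a dense set, which may be taken to contain any given sequence. In both examples the weight $\phi$ is a narrow valley dug along one chosen curve, and the conclusion concerns that curve. Similarly, the continuous Lagrangian with residual universal singular set in~\cite{CKOPW} has \emph{some} singular minimizer through each of many points. Such results leave room for a weaker regularity theory, valid for most boundary values, or on short intervals, or for most continuous Lagrangians. We show that there is none.

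Our main result is theorem~\ref{thm:main} in section~\ref{sec:all}. For any $w$ whose derivative has vanishing mean oscillation, in the sense of Sarason~\cite{Sarason}, it gives a Lagrangian of the same form as in~\cite{GP,Gratwick} for which \emph{every} minimizer $u$, on any subinterval and with any boundary values, satisfies $u-w\in C^1$ in the interior. The weight $\phi$ depends only on the rate at which the mean oscillation vanishes. As a consequence (corollary~\ref{cor:sets}), Gratwick's theorem holds with all minimizers in place of one, and with any null set in place of a sequence. Since minimizers are differentiable almost everywhere, no larger sets are possible.

In section~\ref{sec:typical} we show that such behaviour is typical in the sense of Baire. For $\|p\|^2+V(t,y)$ this holds even among potentials with a prescribed modulus of continuity $\omega$ in $y$, as soon as $\int_0^1\sqrt{\omega(r)}\,dr/r=\infty$ (theorem~\ref{thm:modulus}). Among all continuous potentials, it holds with any continuous, convex, superlinear Lagrangian in place of $\|p\|^2$ (theorem~\ref{thm:general}). In that generality we obtain a residual set of singular points for each minimizer, but do not prescribe it.

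Section~\ref{sec:minimal} shows that the hypothesis on $w$, the modulus of $\phi$, the integral condition, and the restriction to interior points are all sharp.

Some of our ideas are borrowed. The form of the Lagrangian comes from~\cite{GP}. Steering minimizers along a network of cheap lines goes back to Hedlund~\cite{Hedlund} and is familiar in homogenization; see for example~\cite{BCC}. Studying genericity by adding potentials follows Ma\~n\'e~\cite{Mane}. The comparison with chords and the dyadic summation in section~\ref{sec:minimal} are standard; compare~\cite{Sychev,Mandallena,Spanne}. What is needed beyond these is to hold every minimizer to a network at all interior times, rather than on average, and at infinitely many scales together.

\subsection{Notation and terminology}

We fix $[a,b]$ and $n\geq1$, and write $\|\cdot\|$ for the euclidean norm, $|E|$ for Lebesgue measure, and $D(t)\df\dist(t,\Z)$. The \emph{gaps} of a compact subset of $\R$ are the bounded components of its complement. The mean of $f$ over an interval $I$ is $f_I$, so $u'_I$ is the slope of the chord of $u$ over $I$. We put
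\[
\osc(f,I)\df\Big(\frac1{|I|}\int_I\|f-f_I\|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{means}
\|f_J-f_I\|\leq(|I|/|J|)^{1/2}\osc(f,I)\quad\text{for }J\subseteq I.
\end{equation}
We write $f\in\mathrm{VMO}_{\mathrm{loc}}$ if $\osc(f,I)\to0$ as $|I|\to0$, uniformly for $I$ in each compact subinterval of $(a,b)$.

A \emph{minimizer} of $L$ is a function $u\in W^{1,1}((\alpha,\beta);\R^n)$, for some $[\alpha,\beta]\subseteq[a,b]$, which minimizes $\int_\alpha^\beta L(t,u,u')\,dt$ subject to its own boundary values. Points of $(\alpha,\beta)$ are called \emph{interior}. Restrictions of minimizers are minimizers. We call $L$ \emph{superlinear} if $L(t,y,p)/\|p\|\to\infty$ as $\|p\|\to\infty$, uniformly in $(t,y)$.

A \emph{potential} is a bounded continuous $V\colon[a,b]\times\R^n\to\R$. The potentials form a Banach space $\mathscr V$ under the supremum norm. A \emph{minimizer for $V$} is a minimizer of $\|p\|^2+V(t,y)$. These exist for all boundary data and lie in $W^{1,2}$.

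A \emph{modulus} is a bounded, continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. We let $\mathscr V_\omega$ be the closed set of potentials satisfying $|V(t,y)-V(t,z)|\leq\omega(\|y-z\|)$ for all $t,y,z$. Since $\omega(x)/x$ is non-increasing, for each $r>0$ the function $e\mapsto\omega(re)/e^2$ decreases strictly from $\infty$ to $0$. So there is a unique $\sigma(r)>0$ with
\[
\sigma(r)^2=\omega(r\sigma(r)),
\]
and for $e\geq0$,
\begin{equation}\label{sigma}
e^2\leq\omega(re)\quad\text{if and only if}\quad e\leq\sigma(r).
\end{equation}
The function $\sigma$ is non-decreasing and $\sigma(0+)=0$, while $\sigma(r)/r=\omega(r\sigma(r))/(r\sigma(r))$ is non-increasing. In particular $\sigma$ is continuous. Considering separately $d\leq r\sigma(r)$ and $d\geq r\sigma(r)$, we see that
\begin{equation}\label{linear}
\omega(d)\leq\sigma(r)^2+d\,\sigma(r)/r\quad\text{for all }d\geq0,\ r>0.
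\end{equation}

\section{Failure of partial regularity for all minimizers}\label{sec:all}

We shall see in section~\ref{sec:minimal} that every minimizer on $[a,b]$ for a potential in $\mathscr V_\omega$ has the following property.

\begin{definition}
A function $w\in W^{1,1}((a,b);\R^n)$ is \emph{$\omega$-admissible} if, in each compact subinterval of $(a,b)$, all sufficiently short intervals $I$ satisfy $\osc(w',I)\leq\sigma(|I|)$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for every modulus $\omega$, there exists a bounded, uniformly continuous $\phi\colon\R^2\to[0,\infty)$ with
\[
\phi(t,0)=0,\qquad|\phi(t,y)-\phi(t,z)|\leq C_0\,\omega(|y-z|),
\]
and with the following property. Let $w$ be $\omega$-admissible, and let $P$ be a potential satisfying $|P(t,y)-P(t,z)|\leq\omega(\|y-z\|)+\Lambda\|y-z\|$ for some $\Lambda\geq0$.

Then, for every $[\alpha,\beta]\subseteq[a,b]$ and all boundary values, every minimizer $u$ of
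\[
\int_\alpha^\beta\Big(\sum_{i=1}^n\phi\big(t,u_i(t)-w_i(t)\big)+P(t,u(t))+\|u'(t)\|^2\Big)\,dt
\]
satisfies $u-w\in C^1((\alpha,\beta);\R^n)$.
\end{theorem}

The main case is $P=0$; the perturbation is needed in section~\ref{sec:typical}.

The idea is as follows. Minimality alone allows the chord slopes of $v=u-w$ to drift by about $\sigma(r)$ each time the scale $r$ is halved, and these drifts need not be summable. We divide the scales into ranges $[r_{j+1},r_j]$ across which $\sigma$ falls by a fixed factor. For each long range we put into $\phi$ a network of straight valleys, with slopes that are multiples of a number comparable to $\sigma(r_j)$. The function $v$ must then follow a polygonal path in this network so closely that its slope drifts by only $O(\sigma(r_j))$ across the whole range. These errors decay geometrically.

\subsection{Construction of the Lagrangian}

Fix $K\df10^{11}$ and $\epsilon\df K^{-2}$. Given $0<\rho\leq\epsilon^6$, put $R\df\rho^{-1/3}$. A \emph{line} is a function $\ell(t)=mt+k$ with $m,k\in\Z$ and $|m|\leq R$. Define
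\[
U_\rho(t,y)\df\min\Big\{1,\ \rho^{-1}\min_\ell|y-\ell(t)|\Big\}.
\]
This has Lipschitz constant at most $1/\rho$ in $y$ and $R/\rho$ in $t$, and $U_\rho(t,0)=0$.

Choose $1=r_0>r_1>\cdots$, tending to $0$, with $\sigma_j\df\sigma(r_j)=\epsilon^j\sigma(1)$. Put
\[
\theta_j\df\epsilon^{-2}\sigma_j,\qquad\rho_j\df\epsilon^{-4}r_{j+1}/r_j,\qquad\lambda_j\df\sigma_j/r_j.
\]
Call $j$ \emph{active} if $\rho_j\leq\epsilon^6$. For active $j$ let
\[
\phi_j(t,y)\df\theta_j^2\,U_{\rho_j}\Big(\frac t{r_j},\frac y{\theta_jr_j}\Big),
\]
and let $\phi_j\df0$ otherwise. Our weight is $\phi\df\sum_{j\geq0}\phi_j$. Since
\begin{equation}\label{tail}
0\leq\sum_{k\geq j}\phi_k\leq2\theta_j^2,
\end{equation}
it is bounded and uniformly continuous, and $\phi(t,0)=0$.

\begin{lemma}\label{lem:phi}
The function $\sum_{k<j}\phi_k$ has Lipschitz constant at most $\lambda_j$ in $y$. If infinitely many indices are active, then $\lambda_j\to\infty$. Moreover $|\phi(t,y)-\phi(t,z)|\leq C_0\omega(|y-z|)$, where $C_0\df3\epsilon^{-6}$.
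\end{lemma}

\begin{proof}
The sequence $\lambda_j$ is non-decreasing, and for active $k$ we have $\lambda_{k+1}/\lambda_k=\epsilon r_k/r_{k+1}\geq2$. This gives the second statement. For active $k$, the Lipschitz constant of $\phi_k$ in $y$ is at most
\[
\theta_k/(\rho_kr_k)=\epsilon\lambda_{k+1}\leq\lambda_{k+1}-\lambda_k,
\]
and summing gives the first.

Let $d=|y-z|$. If $r_{j+1}\sigma_{j+1}\leq d\leq r_j\sigma_j$, then by~\eqref{tail},
\[
|\phi(t,y)-\phi(t,z)|\leq\lambda_jd+2\theta_j^2\leq C_0\sigma_{j+1}^2=C_0\omega(r_{j+1}\sigma_{j+1})\leq C_0\omega(d).
\]
If $d\geq r_0\sigma_0$, the difference is at most $2\theta_0^2\leq C_0\omega(d)$.
\end{proof}

\subsection{A single network}

In this subsection $\rho\leq\epsilon^6$ is fixed, $U=U_\rho$, and all functions are real-valued. We call $v\in W^{1,2}(I_0)$ an \emph{almost minimizer} on the interval $I_0$ if
\begin{equation}\label{almost}
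\int_J\big((v')^2+U(t,v)\big)\leq\int_J\big((z')^2+U(t,z)\big)+\epsilon\int_J\big(1+(v'-z')^2\big)
\end{equation}
for every interval $J\subseteq I_0$ and every $z\in W^{1,2}(J)$ agreeing with $v$ at the endpoints of $J$. Taking $z$ affine gives $(1-\epsilon)\osc(v',J)^2\leq1+\epsilon$, so
\begin{equation}\label{osc2}
\osc(v',J)\leq2.
\end{equation}
Condition~\eqref{almost} is unchanged if we subtract $mt$ from $v$, from $z$, and from all the lines.

Let $m$ be an integer with $|m|+1\leq R$. An \emph{$m$-track} is a continuous function which is integer-valued on $\Z$ and is affine, with slope $m$ or $m+1$, between consecutive integers. The function $U$ vanishes on its graph. If $c$ is an affine function with slope in $[m,m+1)$, then the values $\lfloor c(k)\rfloor$, $k\in\Z$, define an $m$-track.

Let $d_m(t)$ be the distance from $v(t)$ to $\{mt,(m+1)t\}+\Z$, and put
\[
Z_m\df\{t:d_m(t)\leq\rho\},\qquad\mu_m(J)\df\int_{J\setminus Z_m}\big(2+|v'-m|\big).
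\]
Since $|d_m'|\leq1+|v'-m|$ almost everywhere,
\begin{equation}\label{near}
\text{if }\mu_m(J)<2|J|,\text{ then }J\text{ meets }Z_m\text{ and }d_m\leq\rho+\mu_m(J)\text{ on }J.
\end{equation}

The next lemma says that, between two visits to an $m$-track, $v$ uses essentially only lines of slopes $m$ and $m+1$. It is important that the constant does not depend on $R$.

\begin{lemma}\label{lem:compare}
Let $v$ be an almost minimizer on $J$, let $z$ be an $m$-track, and suppose that $|v-z|\leq\delta$ at both endpoints of $J$, where $0<\delta\leq|J|/2$.

Then $\mu_m(J)\leq10^4(\delta+\rho/\epsilon+\epsilon|J|)$.
\end{lemma}

\begin{proof}
Subtracting $mt$, we may assume that $m=0$. The slopes of the lines are still integers, any two differing by at most $2R$. Put
\[
e\df v'(v'-1)+U(t,v),\qquad E\df\int_Je,\qquad Q\df\int_J\big(1+(v')^2\big).
\]

We first bound $E$ from above. Modify $z$ on the two end subintervals of length $\delta$, by adding affine functions of slope at most $1$ in absolute value, to obtain a competitor $\tilde z$ for $v$. Then $-1\leq\tilde z'\leq2$. The function $\tilde z'(\tilde z'-1)+U(t,\tilde z)$ is at most $3$ on the end subintervals and vanishes elsewhere. As $\int_Jv'=\int_J\tilde z'$, condition~\eqref{almost} gives $E\leq6\delta+9\epsilon Q$. Also $Q\leq2E+2|J|$, because $1+p^2\leq2p(p-1)+2$. Hence
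\begin{equation}\label{upper}
Q\leq16|J|,\qquad E\leq6\delta+144\epsilon|J|.
\end{equation}

For the lower bound, put $\xi_k\df2k-1$ for $k\in\{0,1\}$ and $\xi_k\df4/(2k-1)$ for other integers $k$. Thus $|\xi_k|\leq4/(1+|k|)$. For all real $p$,
\begin{align}
p(p-1)&\geq\tfrac14(2+|p|)-1,\label{p1}\\
p(p-1)&\geq\xi_k(p-k)&&\text{if }k\in\{0,1\},\label{p2}\\
p(p-1)&\geq\tfrac14(2+|p|)+\xi_k(p-k)&&\text{if }k\notin\{0,1\}.\label{p3}
\end{align}
The first two are immediate. For the third, let $x=|p-\frac12|$; then $\xi_k(p-k)\leq\frac43x-2$, and it remains to note that $x^2-\frac{19}{12}x+\frac98\geq0$.

We next discard the times at which two lines are close. Let $h\df\rho/\epsilon$, so that $4\rho\leq h\leq1$ and $R^2h\leq\epsilon$. Let $X$ be the open $h$-neighbourhood of the set of fractions with denominator at most $2R$. Off $X$, distinct lines are at least $h$ apart. Distinct such fractions differ by at least $1/(4R^2)$, so the number $N$ of them within distance $h$ of $J$ satisfies
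\begin{equation}\label{farey}
N\leq2+4R^2|J|,\qquad hN\leq2h+4\epsilon|J|.
\end{equation}
The set $J\cap X$ has measure at most $2hN$, and $J\setminus X$ has at most $N+1$ components.

Let $H$ be such a component. For each line $\ell$ put
\[
T_\ell\df\{t\in H:|v-\ell|\leq\rho\},\qquad F_\ell\df\{t\in H:|v-\ell|<h/2\}.
\]
The sets $F_\ell\supseteq T_\ell$ are pairwise disjoint, and $U(t,v)=1$ on $H\setminus\bigcup_\ell T_\ell$. The integral $\int_{T_\ell}(v'-\ell')$ is the increment over $H$ of the truncation of $v-\ell$ to $[-\rho,\rho]$, so its absolute value is at most $2\rho$. Using~\eqref{p2} or~\eqref{p3} with $k=\ell'$ on $T_\ell$, and~\eqref{p1} elsewhere, we get
\begin{equation}\label{lower}
\int_He\geq\tfrac14\mu_0(H)-8\rho\sum_{T_\ell\neq\emptyset}\frac1{1+|\ell'|}.
\end{equation}
If some $F_\ell$ equals $H$, the sum is at most $1$. Otherwise, whenever $T_\ell\neq\emptyset$, the function $|v-\ell|$ passes between $\rho$ and $h/2$ within $H$, so
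\[
h/4\leq\int_{F_\ell}|v'-\ell'|\leq(1+|\ell'|)\int_{F_\ell}(1+|v'|).
\]
In both cases the sum in~\eqref{lower} is at most $1+4h^{-1}\int_H(1+|v'|)$.

Now add over all $H$, and use~\eqref{p1} on $J\cap X$. By~\eqref{upper} and~\eqref{farey},
\[
\tfrac14\mu_0(J)\leq E+2hN+8\rho(N+1)+64\epsilon Q\leq6\delta+9h+1180\epsilon|J|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pin}
Let $v$ be an almost minimizer on $I_0=[t_0-2K,t_0+2K]$, and suppose that $|v'_{[t_0,t_0+1]}|\leq R/2$.

Then $|v'_{[t_0,t_0+r]}-v'_{[t_0,t_0+1]}|\leq9$ whenever $\rho/\epsilon^2\leq r\leq1$.
\end{lemma}

\begin{proof}
Since $U$ has period $1$ in $t$, we may assume that $t_0\in[0,1)$. By~\eqref{means} and~\eqref{osc2}, every interval $J\subseteq I_0$ with $|J|\geq1$ satisfies $|v'_J|\leq R/2+8\sqrt K\leq R-3$. This ensures that the integers $m_0$ and $m$ chosen below have absolute value at most $R-1$.

\emph{Step 1: two slopes suffice.} Let $J_0=[-K-1,K+3]$ and $m_0=\lfloor v'_{J_0}\rfloor$. Rounding down the chord of $v$ over $J_0$ at the integers gives an $m_0$-track. Lemma~\ref{lem:compare} with $\delta=1$ yields $\mu_{m_0}(J_0)\leq3\cdot10^4$. Hence each of $[-K-1,-1]$ and $[3,K+3]$ contains a unit interval with integer endpoints on which $\mu_{m_0}\leq3\cdot10^{-7}$. By~\eqref{near} there are integers $k_-\leq-1$ and $k_+\geq3$ in $J_0$, and integers $n_\pm$, such that $|v(k_\pm)-n_\pm|\leq4\cdot10^{-7}$.

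Let $m=\lfloor(n_+-n_-)/(k_+-k_-)\rfloor$. Some $m$-track passes through both points $(k_\pm,n_\pm)$. Lemma~\ref{lem:compare}, now with $\delta=4\cdot10^{-7}$, gives $\mu_m([k_-,k_+])\leq0.005$. We subtract $mt$, and so assume that $m=0$. By~\eqref{near},
\begin{equation}\label{close}
\rho+\mu_0([-1,3])\leq0.01,\qquad d_0\leq0.01\ \text{on }[-1,3].
\end{equation}

\emph{Step 2: $v$ is near one track.} For $k=-1,0,1,2$, the lines of slopes $0$ and $1$ are at least $0.05$ apart on $[k+0.05,k+0.95]$. By continuity, $v$ stays within $0.01$ of a single one, $\ell_k$, on this interval. For $k=0,1,2$, it likewise stays within $0.06$ of a single integer on $[k-0.05,k+0.05]$. This integer is within $0.12$ of the integers $\ell_{k-1}(k)$ and $\ell_k(k)$, and so equals both. Thus the $\ell_k$ join up to form part of a $0$-track $z$, and $|v-z|\leq0.11$ on $[-0.95,2.95]$.

Let $T\df\{t\in[-0.95,2.95]:|v-z|\leq\rho\}$. By~\eqref{close}, $Z_0$ meets both $[-0.95,-0.05]$ and $[2.05,2.95]$. On these intervals, the only line of slope $0$ or $1$ that can be within $\rho$ of $v$ is the one followed by $z$. Hence $\min T<0$ and $\max T>2$.

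\emph{Step 3: the gaps of $T$ are short.} Let $G$ be a gap of $T$, and put $\mu=\mu_0(G)$. We claim that
\begin{equation}\label{gap}
|G|\leq4\rho+2\mu.
\end{equation}
This is clear if $G$ misses $Z_0$, so suppose that it does not. For $t\in G\cap Z_0$ there is a line $\ell$ of slope $0$ or $1$ with $|v(t)-\ell(t)|\leq\rho<|v(t)-z(t)|$. Then $0<|\ell(t)-z(t)|\leq0.12$. Since $\ell(t)-z(t)\in\{0,t,-t\}+\Z$, it follows that $|\ell(t)-z(t)|=D(t)$.

So $g\df|v-z|-D$ satisfies $|g|\leq\rho$ on $G\cap Z_0$. As $|g'|\leq2+|v'|$, we have $|g|\leq\rho+\mu\leq0.01$ on $\overline G$. Therefore $D\leq0.12$ on $\overline G$, and $G$ lies within $0.12$ of a single integer. At both endpoints of $G$ we have $|v-z|=\rho$, and hence $D\leq2\rho+\mu$. This proves~\eqref{gap}.

If $|G|\geq2\rho$, lemma~\ref{lem:compare} with $\delta=\rho$ gives $\mu\leq10^4(2\rho/\epsilon+\epsilon|G|)$. Together with~\eqref{gap}, this shows that in all cases
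\[
|G|\leq10^5\rho/\epsilon\leq\rho/(4\epsilon^2).
\]

\emph{Step 4: conclusion.} Let $J=[t_0,t_0+r]$, where $\rho/\epsilon^2\leq r\leq1$. By steps 2 and 3, the first and last quarters of $J$ meet $T$. So there is an interval $J'\subseteq J$ with endpoints in $T$ and $|J'|\geq r/2\geq2\rho$. Since $0\leq z'\leq1$, we have $-1\leq v'_{J'}\leq2$. By~\eqref{means} and~\eqref{osc2}, $-4\leq v'_J\leq5$. This applies also to $r=1$, and the result follows.
\end{proof}

\subsection{Passing through the scales}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $u$ be a minimizer. By restricting it, we may assume that $[\alpha,\beta]\subseteq(a,b)$. Fix $i$ and put $v\df u_i-w_i\in W^{1,2}(\alpha,\beta)$. Below, $C$ denotes constants independent of $t$, $j$ and $I$.

Let $I\subseteq[\alpha,\beta]$ be a sufficiently short interval, let $z\in W^{1,2}(I)$ agree with $v$ at its endpoints, and put $\Delta\df\|v'-z'\|_{L^2(I)}$. Then $|v-z|\leq|I|^{1/2}\Delta$ on $I$. Since $z'-v'$ has mean zero, admissibility gives
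\[
\Big|\int_Iw_i'(z'-v')\Big|\leq\sigma(|I|)|I|^{1/2}\Delta.
\]
Replacing $u_i$ by $w_i+z$ on $I$ and using minimality, we obtain
\begin{multline}\label{basic}
\int_I\big((v')^2+\phi(t,v)\big)\leq\int_I\big((z')^2+\phi(t,z)\big)\\
+|I|\,\omega(|I|^{1/2}\Delta)+\big(2\sigma(|I|)+\Lambda|I|\big)|I|^{1/2}\Delta.
\end{multline}

First take $z$ affine, and write $e=\osc(v',I)$ and $\sigma=\sigma(|I|)$. By~\eqref{basic}, lemma~\ref{lem:phi} and~\eqref{linear},
\[
e^2\leq(C_0+1)(\sigma^2+\sigma e)+(2\sigma+\Lambda|I|)e.
\]
As $|I|\leq\sigma/\sigma_0$ when $|I|\leq1$, it follows that $e\leq C\sigma$. Write $s(t,r)\df v'_{[t,t+r]}$. Applying~\eqref{means} along successive halvings, we get, for small $r$,
\begin{equation}\label{drift}
|s(t,r')-s(t,r)|\leq C\sigma(r)\big(1+\log(r/r')\big)\quad\text{if }0<r'\leq r.
\end{equation}

Next let $j$ be large and active, let $|I|\leq4Kr_j$, and let $z$ be any competitor. By lemma~\ref{lem:phi} we may assume that $\Lambda\leq\lambda_j$. Also $\sigma(|I|)\leq4K\sigma_j$. In~\eqref{basic}, we estimate the terms $\phi_k$ with $k<j$ by lemma~\ref{lem:phi}, those with $k>j$ by~\eqref{tail}, and $\omega$ by~\eqref{linear} with $r=r_j$. This gives
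\begin{align*}
\int_I\big((v')^2+\phi_j(t,v)\big)&-\int_I\big((z')^2+\phi_j(t,z)\big)\\
&\leq(2\theta_{j+1}^2+\sigma_j^2)|I|+(8K\sigma_j+3\lambda_j|I|)|I|^{1/2}\Delta\\
&\leq3\epsilon^2\theta_j^2|I|+20K\epsilon^2\theta_j|I|^{1/2}\Delta\\
&\leq\epsilon(\theta_j^2|I|+\Delta^2).
\end{align*}
This says that $x\mapsto v(r_jx)/(\theta_jr_j)$ satisfies~\eqref{almost}, with $\rho=\rho_j$, on intervals of length at most $4K$.

Let $t$ range over a compact subinterval of $(\alpha,\beta)$, and put $s_j(t)\df s(t,r_j)$. For all large $j$ we have $[t-2Kr_j,t+2Kr_j]\subseteq[\alpha,\beta]$, and there are two cases.

Suppose that $j$ is active and $|s_j(t)|\leq\theta_j\rho_j^{-1/3}/2$. Since $\rho_jr_j/\epsilon^2=\epsilon^{-6}r_{j+1}$, lemma~\ref{lem:pin} gives $|s(t,\epsilon^{-6}r_{j+1})-s_j(t)|\leq9\theta_j$. By~\eqref{drift}, $|s_{j+1}(t)-s_j(t)|\leq C\sigma_j$.

Otherwise $r_j/r_{j+1}=\epsilon^{-4}/\rho_j\leq C(1+|s_j(t)|/\sigma_j)^3$. Since $\log(1+x)\leq\sqrt x$, estimate~\eqref{drift} gives $|s_{j+1}(t)-s_j(t)|\leq C\big(\sigma_j+(\sigma_j|s_j(t)|)^{1/2}\big)$.

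In both cases,
\[
|s_{j+1}(t)-s_j(t)|\leq C\epsilon^{j/2}\big(1+|s_j(t)|\big).
\]
The product $\prod_j(1+C\epsilon^{j/2})$ converges. So the continuous functions $s_j$ are uniformly bounded, and therefore converge uniformly. Their limit equals $v'$ almost everywhere, so $v\in C^1(\alpha,\beta)$.
\end{proof}

\subsection{Singularity}

It remains to choose $w$. The following notion describes the worst possible failure of differentiability.

\begin{definition}
A continuous $u\colon(\alpha,\beta)\to\R^n$ is \emph{totally singular} at $t$ if every $q\in\R^n$ is a cluster value of $(u(s)-u(t))/(s-t)$, both as $s\downarrow t$ and as $s\uparrow t$.
\end{definition}

For $n=1$ this means that, on each side of $t$, the upper Dini derivative is $+\infty$ and the lower one is $-\infty$. Total singularity is unaffected by adding a $C^1$ function. The points at which it occurs form a $G_\delta$ set, namely the intersection over $q\in\mathbb Q^n$, $k\geq1$ and both signs of the open sets
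\[
O_u^\pm(q,k)\df\Big\{t:\Big\|\frac{u(t\pm r)-u(t)}{\pm r}-q\Big\|<\frac1k\text{ for some }r\in(0,1/k)\Big\},
\]
where $t$ and $t\pm r$ are required to lie in $(\alpha,\beta)$.

If $g\in\mathrm{VMO}_{\mathrm{loc}}$ is non-negative and $\Gamma$ is a $1$-Lipschitz map on $[0,\infty)$, then
\begin{equation}\label{compose}
\osc(\Gamma\circ g,I)\leq\osc(g,I),\qquad\|(\Gamma\circ g)_I-\Gamma(g_I)\|\leq\osc(g,I).
\end{equation}
Fix a $1$-Lipschitz $\Gamma_0\colon[0,\infty)\to\R^n$ such that $\Gamma_0([x,\infty))$ is dense for every $x$. By~\eqref{compose} and the intermediate value theorem, a primitive of $\Gamma_0\circ g$ is totally singular at $t$ if $g_I\to\infty$ as $I\ni t$ shrinks to $t$. It is differentiable at $t$ if $g_I$ has a finite limit.

\begin{lemma}\label{lem:vmo}
If $w\in W^{1,1}((a,b);\R^n)$ and $w'\in\mathrm{VMO}_{\mathrm{loc}}$, then $w$ is $\omega$-admissible for some modulus $\omega$.
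\end{lemma}

\begin{proof}
By a diagonal argument there is a bounded non-decreasing function $m(r)\geq r$ on $(0,1]$, with $m(0+)=0$, such that $\osc(w',I)\leq m(|I|)$ for all sufficiently short $I$ in any given compact subinterval of $(a,b)$. Taking a concave majorant, choose a modulus with $\omega(r^2)\geq m(r)^2$ on $(0,1]$. Then $m(r)^2\leq\omega(rm(r))$, so $m\leq\sigma$ by~\eqref{sigma}.
\end{proof}

\begin{lemma}\label{lem:null}
Let $N\subseteq(a,b)$ be a null $G_\delta$ set.

Then there is a non-negative $g\in\mathrm{VMO}_{\mathrm{loc}}$ such that, as $I\ni t$ shrinks to $t$, the mean $g_I$ tends to $\infty$ if $t\in N$, and to a finite limit otherwise.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator. We use the theorem of Coifman and Rochberg~\cite{CR}: there is an absolute constant $C$ such that, for $f\in L^1(\R)$, the mean of $(\mathcal Mf)^{1/2}$ over any interval is at most $C$ times its essential infimum there.

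For a finite union $F$ of bounded open intervals and $\kappa>0$, put
\[
g_{F,\kappa}\df\max\{0,\,1+\kappa\log\mathcal M\mathbf 1_F\}.
\]
This is continuous, equals $1$ on $F$, and vanishes where $\dist(t,F)\geq e^{1/\kappa}|F|$. The mean of $\exp(g_{F,\kappa}/2\kappa)$ over any interval is at most $C+1$ times its infimum. So if $\osc_*(f,I)$ denotes the root mean square of $f-\inf_If$ over $I$, then $\osc_*(g_{F,\kappa},I)\leq C'\kappa$ for an absolute constant $C'$.

Write $N=\bigcap_kG_k$, with $G_k$ open and decreasing. For each $k$ there are countably many pairs $(F,\kappa)$ such that the sets $F$ cover $N$, the numbers $\kappa$ have sum at most $2^{-k}$, and each $g_{F,\kappa}$ vanishes off $G_k$. To see this, choose $\kappa_{l,i}>0$, for $l,i\geq1$, with sum at most $2^{-k}$, and put $\delta_{l,i}=e^{-1/\kappa_{l,i}}/(2l)$. If the null set $\{t\in N:\dist(t,\R\setminus G_k)\geq1/l\}$ is non-empty, cover it by a sequence of open intervals which meet it and have total length at most $\delta_{l,1}$. Cut this sequence into finite blocks so that the union $F_{l,i}$ of the $i$th block has measure at most $\delta_{l,i}$. The pairs $(F_{l,i},\kappa_{l,i})$ are as required.

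Let $g_k\df\min\{1,\sum g_{F,\kappa}\}$, summing over these pairs, and let $g\df\sum_kg_k$. Then $g$ is lower semicontinuous and is infinite exactly on $N$. Moreover
\[
\osc(g,I)\leq\osc_*(g,I)\leq\sum\osc_*(g_{F,\kappa},I),
\]
where the sum is over the pairs for all $k$. Each term tends to $0$ uniformly as $|I|\to0$, and the terms are dominated by the summable numbers $C'\kappa$. Thus $g\in\mathrm{VMO}_{\mathrm{loc}}$ and $g_I-\inf_Ig\to0$. By lower semicontinuity, $\inf_Ig\to g(t)$ as $I\ni t$ shrinks to $t$.
\end{proof}

\begin{corollary}\label{cor:sets}
(i) For every null $G_\delta$ set $N\subseteq(a,b)$ there is a potential $V\geq0$ such that every minimizer for $V$ is totally singular at each interior point in $N$, and is differentiable at every other interior point.

(ii) For every null $G_{\delta\sigma}$ set $N\subseteq(a,b)$ there is a potential $V\geq0$ such that every minimizer for $V$ is locally Lipschitz in the interior, and fails to be differentiable at exactly those interior points which lie in $N$.
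\end{corollary}

\begin{proof}
By theorem~\ref{thm:main} with $P=0$ and lemma~\ref{lem:vmo}, it suffices to find one $w$ with $w'\in\mathrm{VMO}_{\mathrm{loc}}$ and the stated behaviour. For (i), take $w'=\Gamma_0\circ g$, with $g$ from lemma~\ref{lem:null}; the proof of that lemma shows that $g\in L^2(a,b)$.

For (ii), write $N=\bigcup_{l\geq1}N_l$ with each $N_l$ a null $G_\delta$ set, and let $g^l$ be the corresponding functions. Take $w_1'=\sum_l4^{-l}\sin g^l$, and let the other components be zero. By~\eqref{compose}, the means of every term converge at each $t\notin N$, so $w$ is differentiable there. If $t\in N$, let $l$ be least with $t\in N_l$, and consider means over $[t,t+r]$ as $r\downarrow0$. Those of the earlier terms converge, those of the $l$th term cluster at both $4^{-l}$ and $-4^{-l}$, and the later terms contribute at most $4^{-l}/3$ in absolute value. So $w$ is not differentiable at $t$.
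\end{proof}

Both classes of sets are the largest possible. For any absolutely continuous function, the totally singular points form a null $G_\delta$ set, and the points of non-differentiability form a null $G_{\delta\sigma}$ set. Part (ii) is thus a variational counterpart of Zahorski's theorem~\cite{Zahorski}.

Every null set lies in a null $G_\delta$ set. To recover~\cite[Theorem~2]{Gratwick}, take $n=1$ and $N$ dense in (i), choose any minimizer $u$ on $[a,b]$, and use the weight $(t,y)\mapsto V(t,y+u(t))$.

\section{Typical Lagrangians}\label{sec:typical}

The weight $\phi$ was built with some care, so one might expect its behaviour to be exceptional.

\begin{Question}
Does a typical potential in $\mathscr V_\omega$ have at least one minimizer that is Lipschitz on some interval?
\end{Question}

The answer is negative whenever the integral below diverges. When it converges, all minimizers are $C^1$ in the interior (corollary~\ref{cor:dini}).

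\begin{theorem}\label{thm:modulus}
There is a set $N\subseteq(a,b)$, of Hausdorff dimension $1$ in every subinterval, with the following property. Let $\omega$ be a modulus with $\int_0^1\sqrt{\omega(r)}\,dr/r=\infty$.

Then, for all $V$ in a residual subset of $\mathscr V_\omega$, every minimizer for $V$ is totally singular at each interior point in $N$.
\end{theorem}

\begin{proof}
Let $N=\bigcup_lN_l$, where the $N_l\subseteq(a,b)$ are countably many self-similar central Cantor sets, of dimensions $d_l<1$. We choose them so that every subinterval contains such sets with $d_l$ arbitrarily close to $1$. The standard covering estimate for these sets gives
\begin{equation}\label{cantor}
|\{t\in I:\dist(t,N_l)<r\}|\leq C_l(r/|I|)^{1-d_l}|I|\quad\text{for }0<r\leq|I|.
\end{equation}

We first find an $\omega$-admissible $w$ that is totally singular on $N$. For $r\leq1$ we have $\sigma(r)\geq r\sigma(1)$, so $\sigma(r)^2\geq\omega(\sigma(1)r^2)$. Hence $\int_0^1\sigma(r)\,dr/r=\infty$, and
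\[
g_l(t)\df\int_0^1\mathbf 1_{\{\dist(t,N_l)<r\}}\,\frac{\sigma(r)}r\,dr
\]
tends to $\infty$ as $t$ approaches $N_l$. Given $I$ with $|I|\leq1$, split this integral at $r=|I|$. The part with $r>|I|$ has Lipschitz constant at most $\sigma(|I|)/|I|$. By~\eqref{cantor} and Minkowski's inequality, the other part has root mean square at most $C_l'\sigma(|I|)$ over $I$. So, for sufficiently small $c_l>0$, the function $g=\sum_lc_lg_l$ lies in $L^2(a,b)$ and satisfies $\osc(g,I)\leq\sigma(|I|)$ for $|I|\leq1$. By~\eqref{compose}, we may take $w'=\Gamma_0\circ g$.

Let $\mathscr G$ be the set of $V\in\mathscr V_\omega$ satisfying the conclusion. We show that it is dense. Given $V\in\mathscr V_\omega$ and $\delta\in(0,1)$, mollify $(1-\delta)V$ in $y$ at scale $\delta$. The resulting $P\in\mathscr V_{(1-\delta)\omega}$ is Lipschitz in $y$, uniformly in $t$, and $\|P-V\|_\infty\leq\delta\|V\|_\infty+\omega(\delta)$. Apply the previous paragraph and theorem~\ref{thm:main} to the modulus $\delta\omega/(nC_0)$. The potential $\Phi(t,y)=\sum_i\phi(t,y_i-w_i(t))$ so obtained lies in $\mathscr V_{\delta\omega}$, and $0\leq\Phi\leq\delta\sup\omega$ because $\phi(t,0)=0$. By theorem~\ref{thm:main}, $P+\Phi\in\mathscr G$. Letting $\delta\to0$ proves density.

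Finally we show that $\mathscr G$ is a $G_\delta$ set. Fix compact intervals $I,I'\subseteq[a,b]$ with rational endpoints and $I'\subseteq\operatorname{int}I$. Fix also positive integers $l,k,M$, a vector $q\in\mathbb Q^n$, and a sign. Consider the following condition on $V$: every minimizer $u$ on $I$ with boundary values of norm at most $M$ satisfies $N_l\cap I'\subseteq O_u^\pm(q,k)$. These countably many conditions define $\mathscr G$, so it suffices to show that each is open.

Suppose that $V_j\to V$, and that the condition fails for $V_j$ with minimizer $u_j$ at the point $t_j$. Comparison with affine functions bounds $u_j$ in $W^{1,2}$. Passing to a subsequence, $u_j\to u$ weakly and uniformly, and $t_j\to t\in N_l\cap I'$. Any competitor for $u$ becomes one for $u_j$ on adding an affine function that tends to $0$. So, by lower semicontinuity, $u$ is a minimizer for $V$. If $t$ belonged to $O_u^\pm(q,k)$, the same $r$ would show that $t_j\in O_{u_j}^\pm(q,k)$ for large $j$. Hence the condition fails for $V$.
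\end{proof}

\begin{Question}
Can some partial regularity be restored, for typical continuous potentials, by replacing $\|p\|^2$ with a better Lagrangian?
\end{Question}

Again it cannot. The proof is independent of theorem~\ref{thm:main}, and needs only one finite network at a time.

\begin{theorem}\label{thm:general}
Let $L\colon[a,b]\times\R^n\times\R^n\to\R$ be continuous, convex in $p$, and superlinear.

Then, for all $V$ in a residual subset of $\mathscr V$, every minimizer of $L+V$ is totally singular on a residual subset of its domain. In particular, it is nowhere locally Lipschitz.
\end{theorem}

\begin{proof}
Fix a compact interval $I_*\subseteq[a,b]$ with rational endpoints, a vector $q\in\mathbb Q^n$, and an integer $M\geq1$. Let $\mathscr B$ be the set of $V$ for which $L+V$ has a minimizer $u$ on $I_*$ with
\begin{equation}\label{bad}
\|u\|_\infty\leq M,\quad\int_{I_*}\|u'\|\leq M|I_*|,\quad\|u'_J-q\|\geq1/M\ \text{for all intervals }J\subseteq I_*.
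\end{equation}
Suppose that $V$ avoids all of these countably many sets. Then the chord slopes of any minimizer $u$, within any subinterval, are dense in $\R^n$. So all the open sets $O_u^\pm(q,k)$ are dense, as required.

It therefore suffices to show that $\mathscr B$ is nowhere dense. Given $V_0\in\mathscr V$ and $\eta>0$, we find a potential $W$ with $0\leq W\leq\eta$ such that the ball of radius $\eta/8$ about $V_0+W$ misses $\mathscr B$. Absorbing $V_0$ into $L$, we assume that $V_0=0$.

\emph{Step 1: construction of $W$.} Put $S\df2M+\|q\|+1$. By convexity and continuity, the functions $F=L(t_0,y_0,\cdot)$ with $\|y_0\|\leq M$ have a common Lipschitz constant $\Lambda$ on the ball of radius $S+1$. Put $C_*\df2+4\Lambda/\eta$. Choose $\tau>0$, with $|I_*|/\tau$ an integer, so small that for all such $F$,
\begin{equation}\label{freeze}
L(t,y,p_0)\leq F(p_0)+\frac\eta{16},\qquad L(t,y,p)\geq F(p_0)+\xi\cdot(p-p_0)-\frac\eta{16}
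\end{equation}
whenever $|t-t_0|\leq\tau$, $\|y-y_0\|\leq2S\tau$, $\|p_0\|\leq S$, $\xi\in\partial F(p_0)$, and $p\in\R^n$. The second inequality holds for large $p$ by superlinearity, since $\|\xi\|\leq\Lambda$. The remaining assertions follow from uniform continuity on compact sets.

Choose a finite family $\mathscr F$ of affine maps $I_*\to\R^n$, with slopes of norm at most $M$, such that every affine map with slope of norm at most $M$ and some value of norm at most $M$ is uniformly within $\tau/(8C_*)$ of a member of $\mathscr F$. Choose $h>0$ so that the set $X$ of times at which two distinct members are within $2h$ of each other has measure at most $\tau/16$. Choose $\tau'\leq h/(64S)$ with $\tau/\tau'$ a positive integer, and put $\nu\df\tau'/24$.

Let $\Gamma\colon[0,1]\to\R^n$ be a Lipschitz path in the closed ball of radius $M+\|q\|$, with $\Gamma(0)=0$, passing through $q-\ell'$ for every $\ell\in\mathscr F$. Define $w$ on $I_*$ by $w(\min I_*)=0$ and
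\[
w'(t)\df\Gamma\Big(\min\Big\{1,\ \kappa\log\frac1{2D(t/\nu)}\Big\}\Big).
\]
Then $w'$ is continuous, and takes each value $q-\ell'$ on every closed interval of length $\nu$. The function $\log D$ is locally integrable and has bounded mean oscillation. So we can fix $\kappa>0$ so small that
\[
\|w\|_\infty\leq\frac\tau{8C_*},\qquad\Lambda\int_J\|w'-w'_J\|\leq\frac\eta8|J|\quad\text{for all intervals }J\subseteq I_*.
\]
Choose $r\in(0,\nu]$ such that $\|w'(s)-w'(t)\|\leq1/(2M)$ for $|s-t|\leq r$, and then choose $0<\rho<\min\{h/4,\,r/(8C_*),\,r/(4M)\}$. We call the maps $\gamma=\ell+w$, $\ell\in\mathscr F$, \emph{curves}, and put
\[
W(t,y)\df\eta\min\Big\{1,\ \rho^{-1}\min_\gamma\|y-\gamma(t)\|\Big\}\quad\text{for }t\in I_*.
\]
We extend $W$ to be independent of $t$ on each side of $I_*$.

\emph{Step 2: comparison.} Suppose that $\|V-W\|_\infty\leq\eta/8$ and that a minimizer $u$ of $L+V$ satisfies~\eqref{bad}. Choose an interval $I\subseteq I_*$ of length $\tau$ with $\int_I\|u'\|\leq M\tau$. Let $Z$ be the set of times at which $u$ is within $\rho$ of some curve. We claim that
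\begin{equation}\label{quarter}
|J\cap Z|\geq|J|/4
\end{equation}
whenever $J\subseteq I$ is an interval, $|J|\geq4C_*\delta>0$, and $\|u-\gamma\|\leq\delta$ at both endpoints of $J$ for one curve $\gamma$.

To prove this, take a competitor $z=\gamma+\chi$ on $J$, where $\|\chi'\|\leq1$ and $\chi$ is supported in the two end subintervals of length $\delta$. Then $\|z'\|\leq S$. Apply~\eqref{freeze} with $t_0=\min I$ and $y_0=u(t_0)$. Since $u'_J=z'_J$, we obtain
\begin{align*}
\int_JL(t,u,u')&\geq|J|\big(F(z'_J)-\eta/16\big),\\
\int_JL(t,z,z')&\leq|J|\big(F(z'_J)+\eta/16\big)+\Lambda\int_J\|z'-z'_J\|.
\end{align*}
The last term is at most $\eta|J|/8+4\Lambda\delta$, and $\int_JW(t,z)\leq2\eta\delta$. So minimality gives
\[
\eta|J\setminus Z|\leq\int_JW(t,u)\leq2\eta\delta+4\Lambda\delta+\Big(\frac\eta8+\frac\eta8+\frac\eta4\Big)|J|\leq\frac{3\eta}4|J|,
\]
which is~\eqref{quarter}.

\emph{Step 3: $u$ follows one curve.} Approximating the chord of $u$ over $I$ by a member of $\mathscr F$, we can apply~\eqref{quarter} with $J=I$ and $\delta=\tau/(4C_*)$. Thus $|I\cap Z|\geq\tau/4$.

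Divide $I$ into closed intervals $H$ of length $\tau'$. Those contained in $X$ have total length at most $\tau/16$. Those with $\int_H\|u'\|>h/4$ have total length at most $4M\tau\tau'/h\leq\tau/16$. So one of the others satisfies $|H\cap Z|\geq\tau'/8=3\nu$. On this $H$, distinct curves are at least $h$ apart, while $u$ and each curve vary by at most $h/4$. As $\rho<h/4$, only one curve $\gamma$ comes within $\rho$ of $u$ on $H$. Hence
\[
T\df H\cap Z=\{t\in H:\|u-\gamma\|\leq\rho\}.
\]
By~\eqref{quarter} with $\delta=\rho$, every gap of $T$ is shorter than $4C_*\rho<r/2$.

The middle third of the convex hull of $T$ has length at least $\nu$, so it contains a point $t_*$ with $\gamma'(t_*)=q$. Choose $t_\pm\in T$ with $r/2\leq\pm(t_\pm-t_*)\leq r$. Then
\[
\|u'_{[t_-,t_+]}-q\|\leq\frac1{2M}+\frac{2\rho}r<\frac1M,
\]
which contradicts~\eqref{bad}.
\end{proof}

\section{Minimal regularity}\label{sec:minimal}

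We finish with the regularity that minimizers do have, which shows that the results above are sharp.

\begin{lemma}\label{lem:necessary}
Let $u$ be a minimizer for $V\in\mathscr V$.

Then $\osc(u',I)\to0$ uniformly as $|I|\to0$. If $V\in\mathscr V_\omega$, then $\osc(u',I)\leq\sigma(|I|)$ for every interval $I$ in the domain of $u$.
\end{lemma}

\begin{proof}
Let $e=\osc(u',I)$, and let $z$ be the chord of $u$ over $I$. Then $\|u-z\|\leq|I|e$ on $I$, and minimality gives
\[
|I|e^2=\int_I\big(\|u'\|^2-\|z'\|^2\big)\leq\int_I\big(V(t,z)-V(t,u)\big).
\]
The first statement follows from the uniform continuity of $u$, and of $V$ on compact sets. If $V\in\mathscr V_\omega$, we get $e^2\leq\omega(|I|e)$, and~\eqref{sigma} applies.
\end{proof}

Say that a potential \emph{imposes} $w$ if each of its minimizers differs from $w$ by a $C^1$ function in the interior.

\begin{corollary}\label{cor:iff}
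Let $w\in W^{1,1}((a,b);\R^n)$.

Then some potential imposes $w$ if and only if $w'\in\mathrm{VMO}_{\mathrm{loc}}$. Moreover, if $w$ is a minimizer for a potential in $\mathscr V_\omega$, then a potential in $\mathscr V_{nC_0\omega}$ imposes $w$.
\end{corollary}

\begin{proof}
If $V$ imposes $w$, take any minimizer $u$ for $V$ on $[a,b]$. Then $w'-u'$ is continuous on $(a,b)$, so $w'\in\mathrm{VMO}_{\mathrm{loc}}$ by lemma~\ref{lem:necessary}. The converse follows from lemma~\ref{lem:vmo} and theorem~\ref{thm:main}. For the last statement, $w$ is $\omega$-admissible by lemma~\ref{lem:necessary}, and theorem~\ref{thm:main} applies.
\end{proof}

Thus giving the singularities of $w$ to all minimizers costs only a constant factor more, in the modulus of continuity, than giving them to one.

\begin{corollary}\label{cor:dini}
Suppose that $\int_0^1\sqrt{\omega(r)}\,dr/r<\infty$.

Then every minimizer for every $V\in\mathscr V_\omega$ is $C^1$ in the interior.
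\end{corollary}

\begin{proof}
For small $r$ we have $\sigma(r)\leq1$, so $\sigma(r)\leq\sqrt{\omega(r)}$. Hence $\sum_k\sigma(2^{-k})<\infty$. By~\eqref{means} and lemma~\ref{lem:necessary}, the continuous functions $t\mapsto u'_{[t,t+2^{-k}]}$ converge locally uniformly. Their limit is $u'$ almost everywhere.
\end{proof}

\begin{remark}
The endpoints must be excluded in theorem~\ref{thm:main} and corollary~\ref{cor:sets}. Indeed, for every potential $V$ and every $[\alpha,\beta]$, some minimizer has right derivative $0$ at $\alpha$. To find one, minimize with $u(\beta)=0$ and with $u(\alpha)$ free. Comparing $u$ with the function equal to the constant $u(\alpha+r)$ on $[\alpha,\alpha+r]$ gives
\[
\int_\alpha^{\alpha+r}\|u'\|^2\leq\int_\alpha^{\alpha+r}\big(V(t,u(\alpha+r))-V(t,u(t))\big)\,dt=o(r),
\]
and so $u'_{[\alpha,\alpha+r]}\to0$.
\end{remark}

\end{document}
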